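\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\avg}{avg}

\title{The $\log^3L$ law for four regions of a Fermi gas\\ and its curvature corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

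\begin{abstract}
We study the joint cumulant of the particle numbers in four cones that meet at a point, in the ground state of a three-dimensional free Fermi gas. Tam, Claassen and Kane predicted that it grows like $\log^3L$, with a coefficient that depends only on the Euler characteristic of the Fermi sea. Their topological law for four-partite entanglement rests on this prediction. Starting from the determinantal formula for the cumulant, we find its leading asymptotics for sharp interfaces and analytic Fermi surfaces in general position. The coefficient of $\log^3L$ is the predicted term plus two explicit curvature terms. The prediction therefore fails, already for a spherical Fermi sea and four congruent cones, and the coefficient is unbounded on ellipsoids.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{General context}

The ground state of free fermions with a bounded Fermi sea $\Omega\subset\R^3$ defines a determinantal point process. Its kernel is that of the projector $P=1_\Omega(-i\nabla)$, and its connected correlation functions are sums of traces of cyclic products of $P$. For a single region of size $L$, the fluctuations and the entanglement are governed by Widom's formula \cite{GK,Sob,LSS}. They are of order $L^2\log L$, with a coefficient that depends on the shapes of the region and of $\Omega$.

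In one dimension the corresponding coefficient is topological. The covariance of the particle numbers of two adjacent intervals is asymptotic to $-\frac{\chi}{2\pi^2}\log L$, where $\chi$ counts the components of the Fermi sea. Tam, Claassen and Kane \cite{TCK} proposed that this extends to $D+1$ regions meeting at a point in dimension $D$, with $\chi$ the Euler characteristic of $\Omega$. We treat the case $D=3$, in the following setting.

\begin{definition}[The four regions]
Let $e_1,\dots,e_4\in\R^3$ satisfy $\sum e_i=0$ and $|\det(e_1,e_2,e_3)|=1$. The cones $\mathcal C_i=\sum_{j\ne i}\R_+e_j$ tile $\R^3$. Fix a real, smooth, compactly supported function $g$ on $[0,\infty)$ with $g(0)=1$, and set
\[
\varphi_i\Big(\sum_{j\ne i}s_je_j\Big)=\prod_{j\ne i}g(s_j/L)\quad\text{on }\mathcal C_i,\qquad \varphi_i=0\quad\text{elsewhere}.
\]
Let $Q_i$ be the sum of $\varphi_i$ over the particles. We denote by $\kappa_L=\langle Q_1Q_2Q_3Q_4\rangle_c$ the joint cumulant.
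\end{definition}

The interfaces between the regions are sharp. Only the outer boundary, at distance of order $L$ from the vertex, is soft. The interface $\mathcal C_i\cap\mathcal C_j$ is normal to the vector $n_{ij}$ defined by $n_{ij}\cdot e_p=\delta_{ip}-\delta_{jp}$.

\subsection{Known results about multipartite correlations}
\subsubsection{The structure factor}
Let $(2\pi)^{-3}s(q_1,\dots,q_4)$ be the connected four-point function of the density, at momenta of sum zero. For small momenta in general position,
\begin{equation}\label{top}
s=\chi\,|\det(q_1,q_2,q_3)|.
\end{equation}
This was found in \cite{TCK}. Tam and Kane \cite{TK} explained it in every dimension by triangulating the Fermi sea, and they observed that its range of validity shrinks for nearly parallel momenta. The planar version has been studied in a quantum gas experiment \cite{Daix} and in the collinear limit \cite{TK2}. Curvature is known to enter a subleading term of the fluctuations of one region \cite{TSWHR}.

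\subsubsection{Tam, Claassen and Kane's conjecture}
In \cite{TCK} the four-partite mutual information $\mathcal I_4$ is expanded in cumulants, and it is argued that $\mathcal I_4\sim-48\zeta(4)\langle Q_1Q_2Q_3Q_4\rangle_c$. Integrating \eqref{top} over the four regions then gives $\mathcal I_4\sim\frac{\chi}{5\pi^2}\log^3L$. For the cumulant itself, the prediction reads as follows.

\begin{conjecture}[\cite{TCK}]\label{conj}
As $L\to\infty$, $\ \kappa_L=-\dfrac{3\chi}{8\pi^6}\log^3L+o(\log^3L)$.
\end{conjecture}

The numerical tests of \cite{TCK} are two-dimensional. To our knowledge, not even the order of growth of $\kappa_L$ had been proved.

\subsection{Main result}
We assume that the Fermi surface $\Sigma=\partial\Omega$ is a compact real-analytic surface whose Gauss map $N$ has finite fibres. It may be disconnected and of any genus. We write $\II$ for its second fundamental form, $\sigma$ for its area measure, and $\Gamma_v=\{k\in\Sigma:N(k)\cdot v=0\}$. A line or plane is \emph{rational} if it is parallel to one spanned by rational combinations of the $n_{ij}$. We assume that the cones are in general position:
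\begin{enumerate}
\item[(G1)] The Gaussian curvature does not vanish where $N$ is parallel to some $e_i+e_j$, $i\neq j$.
\item[(G2)] The function $\II(n_{ij},n_{ij})$ has finitely many zeros on $\Gamma_{n_{ij}}$.
\item[(G3)] If a plane is tangent to $\Sigma$ at two distinct points, then neither this plane nor the line through the two points is rational.
\end{enumerate}
These conditions hold for all cones if $\Omega$ is convex with positive curvature. In general they hold after almost every rotation of the cones, by Sard's theorem.

For $\{i,j,i',j'\}=\{1,2,3,4\}$ put $n=n_{ij}$, $n'=n_{i'j'}$, and
\begin{align}
\cA_{ij|i'j'}&=\sum_{k\in\Sigma:\ N(k)\parallel e_i+e_j}\frac{\II(n,n')^2}{|\II(n,n)\,\II(n',n')-\II(n,n')^2|},\\
\cB_{ij}&=\int_{\{k\in\Sigma:\ N(k)=\nu e_{i'}+\nu'e_{j'},\ \nu\nu'<0\}}|\II(n,n)|\;|n\times dk|.
\end{align}
Both orientations of $N$ are counted in the first sum. Let $\cA$ be the sum over the three splittings $ij|i'j'$, and $\cB$ the sum over the six unordered pairs $ij$.

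\begin{theorem}\label{main}
As $L\to\infty$,
\[
\kappa_L=-\frac{3}{8\pi^6}\Big(\chi+\frac{\cA}{36}-\frac{\cB}{288}\Big)\log^3L+o(\log^3L).
\]
\end{theorem}

For a ball and four congruent regular cones, the bracket equals $1-\frac{\sqrt2}{24}\arccos\frac13\approx0.927$. Conjecture \ref{conj} is thus false. Our results concern the cumulant, and we prove nothing about the entropies themselves. The argument is organized as follows.
\begin{itemize}
\item Section \ref{sec2} writes $\kappa_L$ as a singular integral of $s$ and bounds the gradient of $s$.
\item Section \ref{sec3} computes $s$ in two regimes where \eqref{top} fails: two pairs of almost opposite momenta, and four almost parallel momenta. These regimes are thin, but they fill a positive proportion of the logarithmic scales. They produce $\cA$ and $\cB$.
\item Section \ref{sec4} cuts the integral into dyadic cells and shows that nothing else contributes. It uses a counting lemma proved in the appendix.
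\item Section \ref{sec5} compares the result with the conjecture.
\end{itemize}
Implied constants do not depend on $L$. We write $\hat a=a/|a|$, $\theta(a,b)=|\hat a\times\hat b|$ and $f=1_\Omega$.

\section{Determinantal formulas and the structure factor}\label{sec2}
\subsection{The cumulant as an integral over circulations}

Given $q_1+\dots+q_4=0$, call any three of these vectors $a,b,c$, and set
\begin{equation}\label{defs}
s=s(a,b,c)=\sum_{\emptyset=S_0\subsetneq\dots\subsetneq S_m\subset\{a,b,c\}}(-1)^m\int_{\R^3}\prod_{j=0}^mf\Big(k+\sum_{v\in S_j}v\Big)\,dk .
\end{equation}
This function is bounded and Lipschitz. The chains in \eqref{defs} are the simplices, modulo translation, of the standard triangulation of the lattice generated by $a,b,c$. Each tetrahedron is a closed path whose steps are the four $q_i$, in some cyclic order.

For $i\ne j$ put $x_{ij}=q_i\cdot e_j$, so that $q_i=\sum_{j\ne i}x_{ij}n_{ji}$. We regard $\ell=(i,j)$ as a directed edge with head $j$. Momentum conservation says that $x$ is a circulation on these twelve edges:
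\[
\sum_{j\neq i}x_{ij}=\sum_{j\ne i}x_{ji}=-q_i\cdot e_i .
\]
The nine edges outside any spanning tree are coordinates on the space of circulations. All such coordinates define the same measure $dx$.

Put $\eps=1/L$ and $\hat g_L(x)=\int_0^\infty g(s/L)e^{-isx}ds$. Integration by parts and the boundedness of the sine integral give
\begin{equation}\label{symbol}
|\hat g_L(x)|\lesssim(\eps+|x|)^{-1},\qquad|\hat g_L'(x)|\lesssim(\eps+|x|)^{-2},\qquad\Big|\int_{-d}^d\hat g_L\Big|\lesssim1 .
\end{equation}
Moreover $ix\hat g_L(x)\to1$ as $L|x|\to\infty$.

\begin{proposition}
The function $s$ is symmetric in $q_1,\dots,q_4$, and
\begin{equation}\label{integral}
\kappa_L=(2\pi)^{-12}\int s(q(x))\prod_{i\ne j}\hat g_L(x_{ij})\,dx ,
\end{equation}
where the integral converges absolutely.
\end{proposition}

\begin{proof}
The polarized form of the cumulant formula for determinantal processes \cite{Sos} is
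\[
\kappa_L=\sum_{m=1}^4\frac{(-1)^{m-1}}m\sum_{(I_1,\dots,I_m)}\Tr\big(\varphi_{I_1}P\cdots\varphi_{I_m}P\big),\qquad\varphi_I=\prod_{i\in I}\varphi_i .
\]
The inner sum runs over ordered partitions of $\{1,2,3,4\}$. In Fourier variables, a trace is the integral of $(2\pi)^{-12}\prod_i\hat\varphi_i(q_i)$ against $\int\prod_jf(k+\sum_{i\in I_1\cup\dots\cup I_j}q_i)\,dk$. This last factor is invariant under rotation of the blocks. Putting last the block that contains a chosen index gives \eqref{defs}, whatever that index is. Finally $\hat\varphi_i(q)=\prod_{j\ne i}\hat g_L(q\cdot e_j)$ lies in $L^{4/3}$, so Young's inequality gives absolute convergence.
\end{proof}

\subsection{Geometry of the Fermi surface}
Write $\Omega=\{E<0\}$, where $E$ is smooth with bounded derivatives, $\nabla E\ne0$ on $\Sigma$, and $E$ is constant far away. Choose $r_0$ so small that $\Sigma$ is a graph $z=\phi(y)$ in every ball of radius $20r_0$ centred on $\Sigma$. In such a chart we replace $E$ by $z-\phi(y)$. Then $v\cdot\nabla E(k)$ and $E(k+v)-E(k)$ depend only on $y$. They vanish exactly over $\Gamma_v$ and over $C_v=\Sigma\cap(\Sigma-v)$ respectively.

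The sets $\Gamma_v$ and $C_v$, for $0<|v|\le r_0$, form bounded subanalytic families of dimension at most one. We use three standard consequences of uniform finiteness and of the \L ojasiewicz inequality \cite{DM,YC}.
\begin{enumerate}
\item[(F1)] Within a ball of radius $r$, the points of $\Sigma$ at distance at most $\eta$ from $\Gamma_v$ or $C_v$ have area $O(\eta r)$.
\item[(F2)] There is $\delta\in(0,1]$ such that the preimage under $N$ of any cap of radius $\eta$ is covered by $O(1)$ balls of radius $O(\eta^\delta)$. This uses the finiteness of the fibres.
\item[(F3)] Every line meets $\Sigma$ in $O(1)$ points.
\end{enumerate}
Large translations are controlled by $m(v,\eta)=\sigma\{k\in\Sigma:\dist(k+v,\Sigma)\le\eta\}$.

\begin{lemma}\label{average}
Fix $r>0$ and finitely many rational combinations $w_\ell$ of the $n_{ij}$. Let $v=\sum x_\ell w_\ell$. The average of $1_{|v|\ge r}\,m(v,\eta)$ over a box $\prod[-d_\ell,d_\ell]$ is $O(\eta)$, uniformly in $d_\ell\ge0$.
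\end{lemma}

\begin{proof}
For small $c>0$, let $V$ be the span of the $w_\ell$ with $d_\ell\ge c$. Then $\dist(v,V)=O(c)$ on the box. Consider $E(k+v)$ as a function of $k\in\Sigma$ and of these $x_\ell$. Suppose that it had a critical zero with $v\in V\setminus\{0\}$. One plane parallel to $V$ would then be tangent to $\Sigma$ at both $k$ and $k+v$. Since $V$ would be a rational line or plane, this contradicts (G3).

There are finitely many spaces $V$. By compactness we can therefore fix $c$ so that the gradient is bounded below wherever $|v|\ge r$ and $\dist(k+v,\Sigma)\le c$. The second derivatives are bounded, and the relevant sides of the box are at least $c$. Hence the sublevel set has relative measure $O(\eta)$.
\end{proof}

\subsection{The topological regime}
The next statement is a quantitative form of the argument of \cite{TK}.

\begin{proposition}\label{exact}
There is $C_0$ such that \eqref{top} holds whenever $|a|,|b|,|c|\le r$, $r$ is small, and the least singular value of $(\hat a,\hat b,\hat c)$ is at least $C_0r$.
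\end{proposition}

\begin{proof}
Translate the triangulation by any $k$, and let $\tilde E$ be the piecewise linear interpolant of $E$. Every tetrahedron has edges $a,b,c$. So $\tilde E-E=O(r^2)$, and $\nabla\tilde E-\nabla E$ has components $O(r)$ along $\hat a,\hat b,\hat c$. Thus $|\nabla\tilde E-\nabla E|\lesssim1/C_0$.

For large $C_0$, $\tilde E$ increases strictly along the gradient lines of $E$ in a collar of $\Sigma$. Hence $\{\tilde E<0\}$ is homeomorphic to $\Omega$. It retracts by deformation onto the subcomplex spanned by the vertices in $\Omega$, which therefore has Euler characteristic $\chi$. By \eqref{defs}, $s$ is the integral of this Euler characteristic over $k$ in a fundamental cell.
\end{proof}

\subsection{Gradient estimates}
We shall twice group simplices by their projection $\tau$ along $c$, which is a simplex of the triangulation generated by $a,b$. The simplices above $\tau$ form a column. They are alternately \emph{thin}, with one vertex above each vertex of $\tau$, and \emph{thick}, with one edge $[v,v+c]$. A thick simplex has the opposite sign to its two thin neighbours. Its product of factors $f$ equals that of the lower neighbour if $f(k+v)\le f(k+v+c)$, and that of the upper neighbour if $f(k+v)\ge f(k+v+c)$. In particular $s(a,b,0)=0$.

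Let $\cW$ be the set of combinations of $a,b,c$ with coefficients in $\{-1,0,1\}$. Call $k\in\Sigma$ \emph{$c$-regular} if, for one choice of the sign, $\pm E(k-c)<0<\pm E(k+c)$ and no $v\in\cW$ satisfies $\pm E(k+v)\ge0\ge\pm E(k+v+c)$. Let $Z_c$ be the set of the other points of $\Sigma$. Define $Z_a$ and $Z_b$ in the same way.

\begin{lemma}\label{bad}
Let $0<|c|\le r_0$ and $k\in Z_c$. One of the following holds.
\begin{enumerate}
\item[(a)] $\dist(k,\Gamma_c)\lesssim|c|$.
\item[(b)] $\dist(k,C_v)\lesssim|c|$ and $|N(k)\cdot\hat c|\lesssim|v|+|c|$, for some $v\in\cW$ with $0<|v|\le r_0$.
\item[(c)] $\dist(k+v,\Sigma)\le|c|$, for some $v\in\cW$ with $|v|>r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $E(k-c)E(k+c)\ge0$, then $c\cdot\nabla E$ vanishes on $[k-c,k+c]$, which gives (a). Otherwise some $v\ne0$ violates the second condition, and $[k+v,k+v+c]$ meets $\Sigma$. If $|v|>r_0$ we have (c). If not, $E(\cdot+v)-E$ changes sign between $k$ and $k+c$, and $c\cdot\nabla E$ changes sign within distance $|v|+|c|$ of $k$. This gives (b).
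\end{proof}

\begin{proposition}\label{gradient}
We have
\begin{equation}\label{grad1}
|\nabla_bs|\lesssim|c|+\sum_{v\in\cW,\ |v|\ge r_0}m(v,|c|).
\end{equation}
If $|a|,|b|,|c|\le r\le r_0/3$, then
\begin{equation}\label{grad2}
|\nabla_bs|\lesssim|c|\,\min\big(1,r/\theta(a,c)\big)^\delta .
\end{equation}
The same bounds hold after any permutation of $a,b,c$.
\end{proposition}

\begin{proof}
For almost every $(a,b,c)$, differentiating \eqref{defs} gives $\nabla_bs=-\int_\Sigma NY\,d\sigma$, where
\[
Y(k)=\sum_{T}(-1)^{\dim T}\prod_{v\in T\setminus\{0\}}f(k+v).
\]
Here $T$ runs over the simplices that contain $0$ and a vertex with $b$-coordinate $-1$. The second condition depends only on the projection of $T$ along $c$.

In one column, the simplices containing $0$ form an interval. It starts with the thick simplex containing $[-c,0]$ and ends with the one containing $[0,c]$. Let $k$ be $c$-regular, say with $f(k-c)=0$ and $f(k+c)=1$. The first term vanishes, and each other thick simplex cancels its lower neighbour. The other sign is symmetric. So $Y(k)=0$.

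Projecting along $a$ shows in the same way that $Y$ vanishes at $a$-regular points. Hence $|\nabla_bs|\lesssim\sigma(Z_a\cap Z_c)$. Lemma \ref{bad} and (F1) now give \eqref{grad1}, which is trivial if $|c|\geq r_0$. In the case of \eqref{grad2}, we have $|N\cdot\hat a|,|N\cdot\hat c|\lesssim r$ on $Z_a\cap Z_c$. So $N$ lies in two caps of radius $O(r/\theta(a,c))$, and we apply (F2) and (F1).
\end{proof}

The right-hand sides are upper semicontinuous. They therefore bound the local Lipschitz constant of $s$ everywhere, and may be integrated along any segment.

\begin{corollary}\label{size}
Let $|a|,|b|,|c|\le r$ with $r$ small, and let $\theta=\max(\theta(a,b),\theta(a,c))$. Then
\[
\big|\,s-\chi|\det(a,b,c)|\,\big|\lesssim r\,|b|\,|c|\,\min(1,r/\theta)^\delta .
\]
\end{corollary}

\begin{proof}
By symmetry let $\theta=\theta(a,b)$. Fix a large constant $C_1$. If $\theta<C_1r$, rotate $b$ until $\theta(a,b)=C_1r$. By \eqref{grad2}, this changes $s$ by $O(r|b||c|)$. Next move $c$ away from the plane of $a,b$ by the distance $C_1r|c|$. This changes $s$ by $O(r|b||c|\min(1,r/\theta)^\delta)$. Both moves change the determinant by $O(r^2|b||c|)$.

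In a suitable orthonormal frame we now have $\hat a=(1,0,0)$, $\hat b=(*,\theta',0)$ and $\hat c=(*,c_2,c_3)$, with $|c_2|\le\theta'$ and $\theta',|c_3|\gtrsim C_1r$. The least singular value is thus $\gtrsim C_1r$, and Proposition \ref{exact} applies.
\end{proof}

\section{Two degenerate regimes}\label{sec3}
\subsection{Two pairs of almost opposite momenta}
Write $(q_1,q_2,q_3,q_4)=(a,\,t-a,\,b,\,-b-t)$. We change the basis of the lattice by one step of Selling's reduction \cite{CS}. Let
\[
W=\{k:\ f(k)=f(k+a+b)\ne f(k+a)=f(k+b)\}.
\]

\begin{proposition}\label{flip}
We have $s(q)=s(-a,b,t)+D(a,b,t)$, where, with $|\cdot|$ denoting volume,
\[
D=-|W|+\big|\{k\in W:f(k+a-t)\ne f(k+a)\}\big|+\big|\{k\in W:f(k+b+t)\ne f(k+b)\}\big|.
\]
\end{proposition}

\begin{proof}
Compare the triangulations defined by $q$ and by $(-a,t,b,a-b-t)$. They share the tetrahedron $\{0,a,t,t+b\}$ and its opposite. In each of them, the four other tetrahedra fill the octahedron with diagonals $[0,a+b]$, $[a,b]$ and $[a-t,b+t]$. The first triangulation uses the first diagonal as an edge, and the second uses the second.

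Write $f_v=f(k+v)$ and $\bar f=1-f$. The simplices containing the first diagonal contribute $-f_0f_{a+b}(1-f_a-f_b)(1-f_{a-t}-f_{b+t})$. Those containing the second contribute the analogous term. The difference is
\[
(1-f_{a-t}-f_{b+t})\,(f_af_b\bar f_0\bar f_{a+b}-f_0f_{a+b}\bar f_a\bar f_b).
\]
It vanishes outside $W$. On $W$ it equals $-1+|f_{a-t}-f_a|+|f_{b+t}-f_b|$.
\end{proof}

\begin{proposition}\label{pairs}
There are small $c_0,r_1>0$ with the following property. Let $R_3\le c_0R_2$, $R_2\le R_1$, $|\alpha|\asymp R_1$, $|\beta|\asymp R_2$, and
\[
a=\alpha n_{21}+O(R_3),\qquad b=\beta n_{43}+O(R_3),\qquad t=O(R_3).
\]
\begin{enumerate}
\item[(i)] We have $|D|/R_2+|\nabla D|\lesssim R_2+\sum_\pm m(\pm\alpha n_{21},CR_2)$ for a constant $C$.
\item[(ii)] If $R_1\le r_1$, then $|D|\lesssim(R_1R_2)^2$ and $|\nabla D|\lesssim R_1R_2$.
\item[(iii)] If $R_1\to0$ and $R_3/(R_1R_2)\to0$, then, uniformly,
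\[
D(a,b,t)-D(\alpha n_{21},\beta n_{43},0)=\tfrac12\cA_{12|34}\,|\alpha\beta\,t\cdot(e_1+e_2)|+o(R_1R_2R_3).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We have $|D|\le|W|$. The gradient of $D$ is bounded by the areas of $\overline W\cap(\Sigma-v)$, for the six vertices $v$ of the octahedron. On $W$, both $k$ and $k+a$ lie within $|b|$ of $\Sigma$. This proves (i), which is trivial unless $R_2$ is small.

Let $R_1\le r_1$. On $W$, both $a\cdot\nabla E$ and $b\cdot\nabla E$ change sign near $k$. So $W$ lies near the finitely many points where $N$ is parallel to $n_{21}\times n_{43}=\pm(e_1+e_2)$. Take a chart at such a point, with the $z$-axis along $N$, and write $E_v=E(k+v)$. The definition of $W$ gives
\begin{equation}\label{simplex}
|E_0|+|E_a|+|E_b|+|E_{a+b}|=|E_0-E_a-E_b+E_{a+b}|\lesssim R_1R_2\qquad\text{on }W.
\end{equation}
The map $y\mapsto((E_a-E_0)/\alpha,(E_b-E_0)/\beta)$ is $C^1$-close to $(n_{21}\cdot\nabla E,n_{43}\cdot\nabla E)$. By (G1) it is a local diffeomorphism. Hence $W$ has height $O(R_1R_2)$, and its projection on the $y$-plane has area $O(R_1R_2)$. This proves (ii).

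For (iii), let $(h_{pp'})$ be the matrix of $\II$ in the basis $n_{21},n_{43}$. The coordinates $(E_0,E_a,E_b)$ have Jacobian
\[
J=(1+o(1))\,|\alpha\beta|\,|h_{11}h_{22}-h_{12}^2|\,/\,|e_1+e_2| .
\]
The middle term of \eqref{simplex} is $|\alpha\beta h_{12}|+o(R_1R_2)$. So in these coordinates $W$ is asymptotically a right simplex with that edge length. Each of its four faces has area $\mathfrak a+o(R_1R_2)$ in $k$-space, where $\mathfrak a=(\alpha\beta h_{12})^2/(2J)$.

The gradient $\nabla_a|W|$ is a sum of integrals of $\pm N$ over the faces $E_a=0$ and $E_{a+b}=0$. The two signs are opposite, so it is $o(R_1R_2)$. The same holds for $\nabla_b|W|$. Thus the variation of $|W|$ is negligible.

The other two terms of $D$ measure layers of thickness $|N\cdot t|+o(R_3)$ along the faces $E_a=0$ and $E_b=0$. The shifts are $-t$ and $t$, while $E_a$ and $E_b$ have the same sign on $W$. So to leading order exactly one layer lies in $W$. The total is $\mathfrak a|N\cdot t|+o(R_1R_2R_3)$, and we sum over the points.
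\end{proof}

\subsection{Four almost parallel momenta}
Let $G_\alpha$ be the Dirichlet Green function of the interval $|u|\le|\alpha|/2$:
\[
G_\alpha(u,w)=\frac{|\alpha|}4-\frac{uw}{|\alpha|}-\frac{|u-w|}2\quad\text{if }|u|,|w|\le\frac{|\alpha|}2,\qquad G_\alpha=0\quad\text{otherwise}.
\]

\begin{proposition}\label{collinear}
Let $n=n_{12}$, $h=\II(n,n)$, and let $R_1$, $R_2/R_1$, $R_3/R_2$ tend to $0$. Let
\[
a=\alpha n+O(R_1R_2),\qquad b=\beta n+b',\qquad c=\gamma n+c'.
\]
Suppose that $b'/(R_1R_2)$ and $c'/(R_1R_3)$ converge, and that $\alpha/R_1$, $\beta/R_2$, $\gamma/R_3$ have nonzero limits. Then, except for countably many values of $\lim\alpha/R_1$,
\[
s=-|\beta\gamma|\int_{\Gamma_n}G_\alpha\Big(-\frac{b\cdot N}{\beta h},-\frac{c\cdot N}{\gamma h}\Big)\,|h|\,|n\times dk|+o(R_1R_2R_3).
\]
\end{proposition}

\begin{proof}
\emph{Expansion in $c$.} Group the terms of \eqref{defs} in columns, and put $\Omega_\tau=\bigcap_{v\in\tau}(\Omega-v)$. Call $k$ exceptional if the segments $[k+v,k+v+c]$, $v\in\tau$, contain both an entry into $\Omega$ and an exit from it. For other $k$, the column sum telescopes to $(-1)^{\dim\tau}1_{\Omega_\tau}(k)(1-1_{\Omega_\tau}(k+c))$. Up to the sign, this is the number of exits of $[k,k+c]$ from $\Omega_\tau$. That number is bounded by (F3), and its integral over $k$ is $\frac12\int_{\partial\Omega_\tau}|N\cdot c|\,d\sigma$.

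If $k$ is exceptional, we argue as in Lemma \ref{bad}. One of the segments meets $\Sigma$ at a point where $|N\cdot\hat c|\lesssim R_1$, and this point is within $O(R_3)$ of $\Gamma_c$ or of some $C_v$. By (F1), the exceptional set has volume $O(R_1R_3^2)$. Summing over $\tau$ gives
\begin{equation}\label{soft}
s=\tfrac12\int_\Sigma|N\cdot c|\,X\,d\sigma+O(R_1R_3^2),\qquad X(k)=\sum_{\tau\ni0}(-1)^{\dim\tau}\prod_{v\in\tau\setminus\{0\}}f(k+v).
\end{equation}
Here $2-2X$ is the number of sign changes of $E(k+v)$ as $v$ goes around the hexagon $a,\ a+b,\ b,\ -a,\ -a-b,\ -b$. The hexagon is unchanged under $(a,b)\mapsto(-a,-b)$ and $(a,b)\mapsto(-a-b,b)$. So we may assume $\alpha,\beta>0$.

\emph{Localization.} At a $b$-regular point there are exactly two sign changes. So $X$ is supported in $Z_b$, where $|N\cdot n|\lesssim R_1$ and $|N\cdot c|\lesssim R_1R_3$. By Lemma \ref{bad}, (F1) and (G2), balls of radius $\eta$ around the zeros of $h$ on $\Gamma_n$ contribute $O(\eta R_1R_2R_3)$. Since $\eta$ is arbitrary, it suffices to work near points of $\Gamma_n$ where $h\ne0$.

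\emph{Local computation.} Near such a point, choose linear coordinates $(\xi,\zeta,z)$ of determinant one, with $\partial_\xi=n$ and $E=z-\phi(\xi,\zeta)$. For each $\zeta$, measure $\xi$ from $\Gamma_n$, and put $\tilde h=\partial_\xi^2E$ there. Then $|\tilde h|\,|d\zeta|=|h|\,|n\times dk|$. Put $u=-b\cdot N/(\beta h)$ and $w=-c\cdot N/(\gamma h)$, evaluated on $\Gamma_n$. On the support of $X$,
\[
|N\cdot c|\,d\sigma=\big(|\tilde h\gamma|\,|\xi-w|+o(R_1R_3)\big)\,d\xi\,d\zeta .
\]

For $v=p(n+v')$ with $p$ and $v'$ small, the function $E(k+v)/p$ on $\Sigma$ is smooth in all variables. It has one simple zero $\xi_v$ in $\xi$. This zero is a smooth function of $(p,v')$, with linear part $-p/2-v'\cdot N/h$. Therefore
\begin{gather*}
\xi_{\pm b}=u+o(R_1),\qquad\xi_{-b}-\xi_b=\beta+o(R_2),\\
\xi_{\pm a}=\mp\alpha/2+o(R_1),\qquad\xi_{\pm(a+b)}-\xi_{\pm a}=\beta\,(u/\alpha\mp1/2)+o(R_2).
\end{gather*}
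Except for countably many values of $\lim\alpha/R_1$, we have $\lim|u|/\alpha\ne1/2$ for almost every $\zeta$. We now count sign changes. If $|u|>\alpha/2$, then $X=0$. If $|u|<\alpha/2$, then $X=1$ between $\xi_b$ and $\xi_{-b}$, $X=-1$ between $\xi_{\pm a}$ and $\xi_{\pm(a+b)}$, and $X=0$ elsewhere. In the second case the $\xi$-integral in \eqref{soft} is, up to $o(R_1R_2R_3)$,
\[
\frac{|\tilde h\beta\gamma|}2\Big[|u-w|-\Big(\frac12-\frac u\alpha\Big)\Big|w+\frac\alpha2\Big|-\Big(\frac12+\frac u\alpha\Big)\Big|w-\frac\alpha2\Big|\Big]=-|\tilde h\beta\gamma|\,G_\alpha(u,w).
\]
The $\xi$-integral is always $O(R_1R_2R_3)$, so dominated convergence in $\zeta$ completes the proof.
\end{proof}

\section{Multiscale analysis of the cumulant}\label{sec4}
\subsection{Cells}
We use the decomposition by maximal spanning trees that is familiar from renormalization theory \cite{Riv}. Let $\Psi$ be smooth and even, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. Insert in each of the twelve variables the partition of unity
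\[
1=\Psi(x/\eps)+\sum_{R=2\eps,4\eps,\dots}\big(\Psi(x/R)-\Psi(2x/R)\big).
\]
Each term assigns a scale to each edge. Order the edges by scale, breaking ties in a fixed way. Let $T$ be the maximal spanning tree, with scales $R_1\ge R_2\ge R_3$.

For any edge $\ell$, let $R(\ell)$ be the smallest scale on the path of $T$ that joins its ends. A \emph{cell} is the sum of all the terms with a given tree and given scales on it. In a cell, an edge $\ell\notin T$ carries the cutoff $\Psi(x_\ell/R(\ell))$ or $\Psi(2x_\ell/R(\ell))$. With $K=\hat g_L/2\pi$, formula \eqref{integral} becomes
\begin{equation}\label{cells}
\kappa_L=(2\pi)^{-3}\sum_{\text{cells}}\langle s\Theta\rangle,\qquad\langle F\rangle=\int F\prod_{\ell\notin T}K(x_\ell)\,dx_\ell .
\end{equation}
Here $\Theta$ is the product of the cutoffs and of the three factors $\hat g_L$ on $T$.

Varying $x_\ell$, for $\ell\notin T$, adds a multiple of the fundamental cycle of $\ell$. All the edges of this cycle have $R(\cdot)\ge R(\ell)$. By \eqref{symbol},
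\begin{equation}\label{Theta}
|\Theta|+R(\ell)|\partial_\ell\Theta|\lesssim(R_1R_2R_3)^{-1}.
\end{equation}

A cell is of \emph{type II} if the two largest edges of $T$ are disjoint and $R_3\le c_0R_2$. Otherwise it is of \emph{type I}. It is \emph{small} if $R_1\le r_1$, where $r_1$ is decreased as needed. A sequence of cells is \emph{separated} if $R_1$, $R_2/R_1$, $R_3/R_2$ and $\eps/R_3$ all tend to $0$.

When the scales are distinct, the three edges of $T$ merge the four vertices in one of $18$ orders, which we call \emph{histories}. There are twelve \emph{chains}, such as $(12,3,4)$, and six \emph{pairings}, such as $(12,34)$. Consider a merge of two clusters at scale $R>\eps$. Summing over all the trees with the given history and scales, the edges $\ell$ between these two clusters carry the cutoff
\begin{equation}\label{shell}
\prod_\ell\Psi(x_\ell/R)-\prod_\ell\Psi(2x_\ell/R).
\end{equation}

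\subsection{Singular integrals on a cell}
A \emph{box} is a set $B=\prod_{\ell\notin T}[-d_\ell,d_\ell]$, with dyadic sides $\eps\le d_\ell\le2R(\ell)$. For all twelve edges we write $d_\ell=\sup_B|x_\ell|$ and $\omega_\ell=d_\ell/R(\ell)$, so that $\omega_\ell\lesssim1$.

\begin{lemma}\label{pairing}
Let $F$ be Lipschitz and supported in the largest box. Then $\langle F\rangle=\sum_BJ_B$, where
\[
|J_B|\lesssim\avg_B|F|,\qquad\text{and}\qquad|J_B|\lesssim d_\ell\,\avg_B|\partial_\ell F|\quad\text{if }\ell\notin T,\ d_\ell\le R(\ell).
\]
\end{lemma}

\begin{proof}
Let $U_d$ be the uniform density on $[-d,d]$, multiplied by $\int_{-d}^dK$. Put
\[
K_d=K1_{d/2<|x|\le d}+U_{d/2}-U_d .
\]
For $d=\eps$, replace the first two terms by $K1_{|x|\le\eps}$. For $d=2R(\ell)$, omit the last term. These functions sum to $K$ on $[-2R(\ell),2R(\ell)]$. By \eqref{symbol}, $|K_d|\lesssim d^{-1}1_{[-d,d]}$. All but the last have integral zero. Take $J_B=\int F\prod K_{d_\ell}(x_\ell)\,dx$.
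\end{proof}

Suppose that, on every box meeting the support of $F$, we have $\avg_B|F|\le S$. Suppose also that for each $\ell\notin T$ either $R(\ell)\avg_B|\partial_\ell F|\le S'$ or $\omega_\ell\gtrsim1$. Summing over the boxes gives
\begin{equation}\label{interp}
|\langle F\rangle|\lesssim S\log^9(2+S'/S).
\end{equation}
Under such uniform bounds, the series $\sum J_B$ is dominated. So in rescaled variables we may pass to the limit in $F$ and in $K$. The limit of $K$ is the distribution $K_0$ with $\int K_0(x)e^{isx}dx=1_{s>0}$. All this holds equally with fewer than nine variables.

\subsection{The topological term}
Put $U=-(\log2/\pi)^3$, and write $\det q=\det(q_1,q_2,q_3)$.

\begin{proposition}\label{topterm}
In every cell, $\langle|\det q|\,\Theta\rangle=O(1)$. For separated scales, its sum over the trees of any one history tends to $U$.
\end{proposition}

\begin{proof}
The determinant is a polynomial of size $O(R_1R_2R_3)$ on the largest box. So \eqref{Theta} and \eqref{interp} give the bound.

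For separated scales, each merge imposes, up to $o(R)$, that the flows in the two directions between its clusters have a common value $\tau$. Moreover $|\det q|=|\tau_1\tau_2\tau_3|+o(R_1R_2R_3)$. For a chain this follows by evaluating $q_1,q_3,q_4$ on $e_2,e_3,e_4$. For a pairing it follows from $n_{21}\times n_{43}=\pm(e_1+e_2)$. The limit thus factorizes over the three merges.

Consider a merge with $p$ edges in each direction, and rescale so that its scale is $1$. Let $u_R$ be the $p$-th power of the inverse Fourier transform of $\hat g_L\Psi(\cdot/R)$. By \eqref{shell}, the factor of this merge is
\[
\frac1{2\pi}\int|\tau|\,\big(\hat u_1(\tau)^2-\hat u_{1/2}(\tau)^2\big)\,d\tau .
\]
The functions $u_1,u_{1/2}$ have bounded variation and their difference is bounded in $L^1$. So the integrand is bounded, and it has bounded support. In the limit, $u_R$ is a smoothed unit step. For $\tau\ne0$ we get $i\tau\hat u_R(\tau)\to V(\tau/R)$, where $V$ is smooth, compactly supported, and $V(0)=1$. By Frullani's formula, the factor tends to
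\[
-\frac1{2\pi}\int\frac{V(\tau)^2-V(2\tau)^2}{|\tau|}\,d\tau=-\frac{\log2}\pi .\qedhere
\]
\end{proof}

\subsection{Cells of type II}\label{typeII}
Label the vertices so that the two largest edges join $1,2$ and $3,4$. Then $a=q_1$, $b=q_3$, $t=q_1+q_2$ are as in Proposition \ref{pairs}, with $\alpha=x_{12}$ and $\beta=x_{34}$. Call the eight edges between $\{1,2\}$ and $\{3,4\}$ \emph{crossing}. The other four edges have $\omega_\ell\gtrsim1$ on every box that meets the support of $\Theta$. We treat the two terms of Proposition \ref{flip} in turn.

\subsubsection{The first term}
Let $s'=s(-a,b,t)$. It vanishes at $t=0$. Hence \eqref{grad1} and Lemma \ref{average} give $\avg_B|\nabla s'|\lesssim R_2$ and $\avg_B|s'|\lesssim R_2R_3$. By \eqref{interp}, $\langle s'\Theta\rangle=O(1/R_1)$.

In a small cell we have $\theta(a,b)\gtrsim1$. So Corollary \ref{size} gives $|s'-\chi|\det q||\,|\Theta|\lesssim R_1^\delta$. Applying \eqref{interp} with $S'=O(1/R_1)$, we find
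\begin{equation}\label{IIfirst}
\langle s'\Theta\rangle=\chi\langle|\det q|\,\Theta\rangle+O(R_1^{\delta/2}).
\end{equation}

\subsubsection{The second term}
Fix the two largest edges and their scales. Multiply $D$ by the cutoffs and the factors $\hat g_L$ of the four non-crossing edges, and integrate over $x_{12}$ and $x_{34}$. The result is a function $H$ of the crossing variables. Let $r=\min(R_1,1)$. Proposition \ref{pairs} (i), (ii) and Lemma \ref{average} give
\[
|H|\lesssim\frac r{R_1}\,rR_2,\qquad|\nabla H|\lesssim\frac r{R_1}.
\]
Let $R_*\asymp c_0rR_2$ be dyadic. By \eqref{interp}, a cell with $R_3>R_*$ contributes $O\big(\frac r{R_1}(R_*/R_3)^{1/2}\big)$. In a cell with $R_3\le R_*$, the function $H-H(0)$ contributes $O(r/R_1)$.

We sum the contribution of the constant $H(0)$ over all $R_3\le R_*$ before estimating it. The cutoffs telescope to $\prod\Psi(x_\ell/R_*)$. With $u_{R_*}$ as in the previous proof and $p=4$, the sum is a constant multiple of
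\[
H(0)\int u_{R_*}(s)\,u_{R_*}(-s)\,ds=O\big(|H(0)|/R_*\big)=O(r/R_1).
\]
Indeed $u_{R_*}$ is bounded, and it decays rapidly for $s<0$ on the scale $1/R_*$. Summed over $R_1$ and $R_2$, these terms give $O(\log^2L)$. We discard them from now on.

Finally, consider separated scales. If $R_3/(R_1R_2)\to\infty$, the contribution of $D$ tends to $0$. If $R_3/(R_1R_2)\to0$, we use Proposition \ref{pairs} (iii). The dependence of the four weights on the crossing variables changes $H$ by only $O(R_1R_3)$. So $D$ may be replaced by $\frac12\cA_{12|34}|\tau_1\tau_2\tau_3|$. By the computation of Proposition \ref{topterm}, its contribution to the history tends to $\frac12\cA_{12|34}U$.

\subsection{Cells of type I}\label{typeI}
Put $(\rho_1,\rho_2,\rho_3,\rho_4)=(R_1,R_1,R_2,R_3)$. After relabelling the vertices, we have $R((i,j))\asymp\min(\rho_i,\rho_j)$ and $|q_i|\lesssim\rho_i$. Take $(a,b,c)=(q_1,q_3,q_4)$.

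\subsubsection{A first bound}
By \eqref{grad1} and Lemma \ref{average}, the averages of $|\nabla_as|$ and $|\nabla_bs|$ are $O(R_3)$, and that of $|\nabla_cs|$ is $O(R_2)$. Also $s$ vanishes at $c=0$. If $R(\ell)\gg R_3$, the fundamental cycle of $\ell$ avoids the vertex $4$ and leaves $c$ fixed. Hence
\begin{equation}\label{Ibound}
\avg_B|s|+R(\ell)\avg_B|\partial_\ell s|\lesssim R_2R_3 .
\end{equation}
The only exception is the non-tree edge between $1$ and $2$, when $R_2\ll R_1$. But then $x_{12}-x_{21}=O(R_2)$, so this edge has $\omega_\ell\gtrsim1$ on every box that meets the support. By \eqref{interp}, $\langle s\Theta\rangle=O(1/R_1)$. In a small cell, the bounds \eqref{Ibound} hold pointwise.

\subsubsection{A uniform bound for small cells}
Let $F=(s-\chi|\det q|)\Theta$. For a box $B$ put
\[
\mu=\min_i\sup_B\frac{|q_i|}{\rho_i},\qquad M=\max_{i\ne j}\sup_B\frac{|q_i\times q_j|}{\rho_i\rho_j},\qquad\Lambda_B=\max\Big(2,\frac1\mu,\frac M{R_1},\max_{\ell\notin T}\frac{R_1}{\omega_\ell}\Big).
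\]
Apply Corollary \ref{size} to the longest and the two shortest of the $q_i$. The two longest have comparable lengths. So the product of the three chosen lengths is at most a constant times that of any three, and $|q_i\times q_j|\lesssim\theta|q_i||q_j|$ for all $i,j$. Thus on $B$, for all $i\neq j$,
\[
|F|\lesssim\mu\,\min\Big(1,\frac{R_1\rho_i\rho_j}{|q_i\times q_j|}\Big)^\delta .
\]
A quadratic polynomial is smaller than $\eta$ times its supremum on a fraction $O(\eta^{1/2})$ of a box \cite{BG}. Hence $\avg_B|F|\lesssim\mu\min(1,R_1/M)^{\delta/4}$. In addition, \eqref{Ibound} gives $|J_B|\lesssim\omega_\ell/R_1$ for each $\ell\notin T$. Altogether,
\begin{equation}\label{JB}
|J_B|\lesssim\Lambda_B^{-\delta/4}.
\end{equation}

\begin{lemma}\label{count}
For every box, either $M\gtrsim\mu^5$, or there is a pair $\{i,j\}$ with the following properties.
\begin{enumerate}
\item[(a)] If $p'\in\{i,j\}$ and $p\ne p'$, then $d_{pp'}\gtrsim\mu\rho_p$. In particular $\omega_{pp'}\gtrsim\mu$ and $\mu\rho_p\lesssim\rho_{p'}$.
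\item[(b)] If $p'\notin\{i,j\}$ and $p\ne p'$, then $\omega_{pp'}\lesssim M/\mu^5$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app}. Suppose that $\Lambda_B\le\Lambda$. In the first case $R_1\gtrsim\Lambda^{-6}$, so all the $\omega_\ell$, $\ell\notin T$, lie between constant multiples of $\Lambda^{-7}$ and $1$. In the second case, each of them satisfies either $\Lambda^{-1}\lesssim\omega_\ell\lesssim1$ or $R_1/\Lambda\le\omega_\ell\lesssim\Lambda^6R_1$. So there are $O(\log^9\Lambda)$ such boxes. With \eqref{JB}, this gives
\begin{equation}\label{tail}
\langle F\rangle=O(1),\qquad\sum_{\Lambda_B>\Lambda}|J_B|\lesssim\Lambda^{-\delta/8}.
\end{equation}

\subsubsection{The limit for separated scales}
The history is now the chain $(12,3,4)$. Call the six edges with head $3$ or $4$ \emph{transverse}. Fix $\Lambda$, and consider the boxes with $\Lambda_B\le\Lambda$. Far enough along the sequence, the first case of Lemma \ref{count} is impossible, and (a) forces $\{i,j\}=\{1,2\}$. Hence $\omega_\ell\lesssim\Lambda^6R_1$ for every transverse edge.

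If $\eps/(R_1R_3)\to\infty$, no such box exists, because $d_{43}\ge\eps$. Then $\langle F\rangle\to0$ by \eqref{tail}.

Suppose that $\eps/(R_1R_3)\to0$, and let
\[
\Xi=\prod_{\ell\text{ transverse}}\Psi\Big(\frac{x_\ell}{\Lambda R_1R(\ell)}\Big).
\]
If $T$ contains a transverse edge, $\Xi$ eventually vanishes on the support of $\Theta$. In all cases $F(1-\Xi)$ satisfies \eqref{JB}, and it eventually vanishes on the boxes with $\Lambda_B\le c\Lambda^{1/6}$, for a small constant $c$. By \eqref{tail}, we may compute the limit of $\langle F\Xi\rangle$ first and then let $\Lambda\to\infty$.

Sum over the trees of the history. Use as coordinates the six transverse variables together with $\alpha=-x_{12}$, $\beta=x_{31}$ and $\gamma=x_{41}$. On the support of $\Xi$, up to small relative errors, $x_{21}=-\alpha$, $x_{32}=-\beta$ and $x_{42}=-\gamma$. So the six non-transverse factors $\hat g_L$ are asymptotic to $-(\alpha\beta\gamma)^{-2}$, and their cutoffs are given by \eqref{shell}. The determinant is $O(R_1^3R_2R_3)$, which is negligible.

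The vectors $a,b,c$ are now as in Proposition \ref{collinear}. By the pointwise form of \eqref{Ibound}, $s/(R_1R_2R_3)$ is uniformly Lipschitz in the rescaled transverse variables $x_\ell/(R_1R(\ell))$. It is bounded by Corollary \ref{size}. We may therefore replace $s$ by its limit, and each transverse factor $K$ by $K_0$.

On $\Gamma_{n_{12}}$ write $N=\nu e_3+\nu'e_4$. In the limit,
\[
b\cdot N=-\nu(x_{13}+x_{23}),\qquad c\cdot N=\nu x_{43}-\nu'(x_{14}+x_{24}+x_{34}).
\]
Fix a point of $\Gamma_{n_{12}}$ with $h\ne0$, and write the Green function as
\[
G_\alpha\Big(-\frac{b\cdot N}{\beta h},-\frac{c\cdot N}{\gamma h}\Big)=\int\hat G(\xi,\xi')\,e^{i(\xi\,b\cdot N+\xi'c\cdot N)}\,d\xi\,d\xi'.
\]
The function $G_\alpha$ is compactly supported, Lipschitz and piecewise polynomial. So it belongs to $H^{5/4}(\R^2)$, and $\hat G\in L^1$ with a norm independent of $h$. The six transverse integrals multiply $\hat G$ by smoothed step functions. As $\Lambda\to\infty$, their product converges boundedly, almost everywhere, to
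\[
1_{\nu\xi<0}\;1_{\nu\xi'>0}\;1_{\nu'\xi'<0}.
\]
This is zero if $\nu\nu'>0$, and it is the indicator of a quadrant if $\nu\nu'<0$. Only finitely many points have $\nu\nu'=0$.

The remaining weights are even in $\beta$ and in $\gamma$. Changing the signs of $\beta$ and $\gamma$ permutes the four quadrants. So we may replace the integral over one quadrant by $\frac14G_\alpha(0,0)=|\alpha|/16$. Each cutoff \eqref{shell} has integral $2\log2$ against $d\alpha/|\alpha|$, $d\beta/|\beta|$ or $d\gamma/|\gamma|$. The sum of $\langle F\rangle$ over the history therefore tends to
\begin{equation}\label{Ilimit}
(2\pi)^{-3}(2\log2)^3\,\frac{\cB_{12}}{16}=-\frac{\cB_{12}}{16}\,U .
\end{equation}

\subsection{End of the proof of Theorem \ref{main}}
A cell with $R_1>r_1$ contributes $O(1/R_1)$, and there are $O(\log^2(2LR_1))$ cells with a given $R_1$. These cells give $O(\log^2L)$ in total, as do the terms discarded in Section \ref{typeII}. Every small cell contributes $O(1)$, by Proposition \ref{topterm}, Section \ref{typeII} and \eqref{tail}.

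Write $R_i=L^{-\lambda_i}$. The small cells form a Riemann sum over the simplex $0<\lambda_1<\lambda_2<\lambda_3<1$, with density $(\log L/\log2)^3$. Interior points of the simplex correspond to separated scales. Away from two planes, Proposition \ref{topterm}, Section \ref{typeII} and \eqref{Ilimit} give the limit of the contribution of each history:
\begin{align*}
\text{chain }(ij,i',j'):&\qquad U\Big(\chi-\frac{\cB_{ij}}{16}\,1_{\lambda_1+\lambda_3<1}\Big),\\
\text{pairing }(ij,i'j'):&\qquad U\Big(\chi+\frac{\cA_{ij|i'j'}}2\,1_{\lambda_1+\lambda_2<\lambda_3}\Big).
\end{align*}
The simplex has volume $1/6$, and each of the two conditions cuts out a volume $1/12$. Each pair $ij$ starts two chains, and each splitting gives two pairings. By \eqref{cells} and dominated convergence,
\[
\frac{\kappa_L}{\log^3L}\longrightarrow-\frac1{8\pi^6}\Big(\frac{18\chi}6+\frac{\cA}{12}-\frac{\cB}{96}\Big).
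\]
This is Theorem \ref{main}.\qed

\section{Comparison with the conjecture}\label{sec5}
The term $\chi$ in Theorem \ref{main} has exactly the coefficient of Conjecture \ref{conj}. So the conjecture holds for given $\Omega$ and given cones if and only if $\cB=8\cA$. For a ball, the definitions give
\[
\cA_{ij|i'j'}=2\cot^2\angle(n_{ij},n_{i'j'}),\qquad\cB_{ij}=2|n_{ij}|^3\big(\pi-\angle(e_{i'},e_{j'})\big).
\]

\begin{corollary}
Let $c_*=1-\frac{\sqrt2}{24}\arccos\frac13$. For a ball and the four cones over the faces of a regular tetrahedron,
\[
\kappa_L\sim-\frac{3c_*}{8\pi^6}\log^3L .
\]
Moreover, for any fixed cones and any $c\ge c_*$, there is an ellipsoid $\Omega$ for which $\kappa_L\sim-\frac{3c}{8\pi^6}\log^3L$. All these Fermi seas have $\chi=1$, so the coefficient is not a topological invariant.
\end{corollary}

\begin{proof}
Let $\Omega$ be a ball. For $z>0$, take for the $e_i$ the vectors $(1,1,z)$, $(1,-1,-z)$, $(-1,1,-z)$, $(-1,-1,z)$, divided by $(4z)^{1/3}$. Then
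\[
\cA=\frac{(1-z^2)^2}{z^2},\qquad\cB=\frac{4(1+z^2)^{3/2}}{z^2}\arccos\frac{z^2}{2+z^2}+4\sqrt2\,z\arccos\frac{2-z^2}{2+z^2}.
\]
At $z=1$ the tetrahedron is regular, and $\cA=0$, $\cB=12\sqrt2\arccos\frac13$. This gives $c_*$. As $z\to0$,
\[
\frac{\cA}{36}-\frac{\cB}{288}\sim\frac{4-\pi}{144z^2}\longrightarrow+\infty .
\]
By continuity, every $c\ge c_*$ is attained. Finally, a linear map of determinant $\pm1$ takes these $e_i$ to any prescribed ones. Its dual action turns the ball into an ellipsoid, and $\kappa_L$ is unchanged.
\end{proof}

\begin{remark}
Both corrections need four momenta. They are not in conflict with the two-dimensional numerical results of \cite{TCK}, nor with \eqref{top} in its range of validity.
\end{remark}

\section{Conclusion and outlooks}
The four-region cumulant has an asymptotic of the predicted form, but its coefficient depends on the curvature of the Fermi surface and on the angles of the cones. Several questions remain.
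\begin{itemize}
\item We have not determined the mutual information $\mathcal I_4$. If the reduction of \cite{TCK} to the fourth cumulant is valid, then $\chi$ must be replaced by $\chi+\cA/36-\cB/288$ in their formula for $\mathcal I_4$. Deciding this requires uniform control of all the higher cumulants.
\item Our outer boundary is soft and $\Omega$ is a bounded subset of $\R^3$. We expect the same coefficient for each contact point of sharply bounded polyhedra, and for lattice models, but we have not proved it.
\item The term $\cA$ diverges as condition (G1) degenerates. The order of growth of $\kappa_L$ when (G1) fails is unknown.
\item In dimension $D\ge4$ there are many more degenerate regimes. We do not know whether the cumulant of $D+1$ regions is of order $\log^DL$.
\end{itemize}

\appendix
\section{Appendix: proof of Lemma \ref{count}}\label{app}
Assume that $M\le c\mu^5$, with $c$ a small constant. A linear form is comparable to its supremum outside a small fraction of a box. So there is $x^*\in B$ with $|q_p(x^*)|\gtrsim\mu\rho_p$ for all four $p$. Let $\nu$ be the direction of $q_4(x^*)$, and put $t_p=q_p(x^*)\cdot\nu$. The definition of $M$ gives
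\[
q_p(x^*)=t_p\nu+O(M\rho_p/\mu),\qquad\mu\rho_p\lesssim|t_p|\lesssim\rho_p .
\]

\emph{Step 1: the momenta are almost parallel to $\nu$ on the whole box.} For $x\in B$, the points $(x\pm x^*)/2$ lie in $B$. Polarization gives
\[
|q_p(x)\times q_{p'}(x^*)+q_p(x^*)\times q_{p'}(x)|\lesssim M\rho_p\rho_{p'} .
\]
Hence the four vectors $y_p=q_p(x)\times\nu/t_p$ differ from each other by $O(M/\mu^3)$.

Take for $x$ the flow of amplitude $d_\ell$ around the fundamental cycle of an edge $\ell\notin T$. Each $q_p(x)$ is then either $0$ or $d_\ell$ times one of the vectors $n_{ij}$. If one of them is $0$, all the $y_p$ are $O(M/\mu^3)$. Otherwise every vertex has an outgoing edge in the cycle, so the cycle is a directed $4$-cycle. The four vectors $q_p(x)/d_\ell$ then span $\R^3$. Two of the $y_p$ thus span lines that make an angle $\gtrsim1$, and again all the $y_p$ are $O(M/\mu^3)$. Summing over $\ell$, we obtain
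\[
|q_p(x)\times\nu|\lesssim\rho_pM/\mu^3\qquad(x\in B).
\]

\emph{Step 2: $\nu$ is almost normal to an interface.} For one of the nine flows above, $|q_4|\gtrsim\mu\rho_4$. By Step 1, $\nu$ lies within $O(M/\mu^4)$ of the direction of some $n_{ij}$. Therefore
\begin{equation}\label{transv}
|q_p(x)\cdot e_{p'}|\lesssim\rho_pM/\mu^4\qquad\text{for all }p,\ \ p'\notin\{i,j\},\ \ x\in B .
\end{equation}
For $p'\in\{i,j\}$ we have instead $|q_p(x^*)\cdot e_{p'}|\gtrsim\mu\rho_p$. This proves (a).

\emph{Step 3: the other edges.} Let $p'\notin\{i,j\}$ and $p\ne p'$. By \eqref{transv}, $d_{pp'}\lesssim\rho_pM/\mu^4$. Choose $p''\in\{i,j\}\setminus\{p\}$, and let $d=\min(d_{pp'},d_{p'p''},d_{pp''})$. By (a) and the bound $d_{pp'}\lesssim\min(\rho_p,\rho_{p'})$, we have $d\gtrsim\mu\,d_{pp'}$.

The circulation with $x_{pp'}=x_{p'p''}=d$, $x_{pp''}=-d$ and no other entries lies in $B$. It satisfies $q_{p'}\cdot e_{p'}=-d$. So \eqref{transv} gives $d\lesssim\rho_{p'}M/\mu^4$. Hence $d_{pp'}\lesssim\min(\rho_p,\rho_{p'})\,M/\mu^5$, which is (b).\qed

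\end{document}
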